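\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\one}{{\bf 1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}
\begin{center}
{\Large \bf Discrete Spectrum of Quantum Hall Effect Hamiltonians with a General Edge: the Exit Time Law}

\medskip

Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract.} {\small We study the Landau Hamiltonian confined to a planar domain $D$ by an edge potential or by the Dirichlet condition, and perturbed by a compactly supported potential of fixed sign. The domain is only assumed to be uniformly Lipschitz; no symmetry and no asymptotic shape are required. Let $\cN(\lambda)$ count the eigenvalues in the gap next to a Landau level, at distance greater than $\lambda$ from this level. We prove that $1+\cN(\lambda)$ is comparable to $\E\min\{\tau,|\ln\lambda|\}$, where $\tau$ is the exit time of Brownian motion from $D$. In particular, the eigenvalues are finite in number if and only if $\E\tau<\infty$. For perturbations with Lipschitz support inside $D$ we find the asymptotics of $\cN(\lambda)$. The main term is the flux of the solution of an obstacle problem, and the remainder is of the order of the logarithm of the main term, which is optimal. For a sector of opening $\alpha$ the answer is explicit, and changes at the right angle: $\cN(\lambda)$ is bounded if $\alpha<\pi/2$, grows like $\ln|\ln\lambda|$ if $\alpha=\pi/2$, and like $|\ln\lambda|^{1-\pi/(2\alpha)}$ if $\alpha>\pi/2$. We compute the coefficients.}

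\section{Introduction}\label{s1}

The operators of this article are built from the Landau Hamiltonian
$$
H_b:=-\frac{\partial^2}{\partial x^2}+\Big(-i\frac{\partial}{\partial y}-bx\Big)^2,\qquad b>0,
$$
self-adjoint in $L^2(\R^2)$. Its spectrum consists of the infinitely degenerate eigenvalues $\Lambda_j:=b(2j-1)$, $j\in\mathbb N$. We identify $(x,y)$ with $z=x+iy\in\C$, and write $B(z,r)$ for the open disk of center $z$ and radius $r$.

The Hall sample is a non-empty connected open set $D\neq\C$. We assume only that it is {\em uniformly Lipschitz}: there are $r_0,M_0>0$ such that, for every $\zeta\in\partial D$ and in suitable Cartesian coordinates, $D$ coincides within $B(\zeta,r_0)$ with the region above the graph of an $M_0$-Lipschitz function. The edge $\partial D$ may have infinitely many components, bounded or not. An {\em edge potential} is a measurable function $W$ such that, for some $c,p>0$,
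\begin{equation}\label{W}
W=0\ \text{ in } D,\qquad W(z)\geq c\min\{1,\dist(z,D)\}^p,\qquad W_*:=\|W\|_{L^\infty}<2b .
\end{equation}
The step $W_*\one_{\C\setminus D}$ is an example. Let $V\geq0$ be bounded and compactly supported, and put
$$
H_\pm:=H_b\pm(V-W),\qquad \lambda_0:=b-W_*/2 .
$$
The open interval between $\Lambda_j$ and $\Lambda_j\pm2\lambda_0$ contains no essential spectrum of $H_\pm$. For $0<\lambda<\lambda_0$, let $\cN_j^\pm(\lambda)$ be the number of eigenvalues $E$ of $H_\pm$, counted with multiplicity, such that $\lambda<\pm(E-\Lambda_j)<\lambda_0$. We also treat the hard wall. Let $H_D$ be the Dirichlet realization of $H_b$ in $L^2(D)$, and let $\cN_D(\lambda)$ be the number of eigenvalues of $H_D-V$ below $b-\lambda$. The symbol $\cN$ stands for any one of the functions $\cN_j^\pm$, $j\in\mathbb N$, and $\cN_D$. We ask whether the impurity $V$ binds infinitely many states, and if so, how $\cN(\lambda)$ grows as $\lambda\downarrow0$.

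When there is no edge, the counting function behaves like $|\ln\lambda|/\ln|\ln\lambda|$ \cite{rw,mroz}, and the logarithmic capacity of the support of $V$ enters a lower order term \cite{fp}. Bruneau, Miranda and Raikov \cite{bmr1} considered a half-plane $D$ with a monotone edge potential depending on $x$ only. They proved that $\cN_j^+$ is bounded if the support of $V$ lies strictly outside the sample, and that
\begin{equation}\label{old}
{\mathcal C}_-|\ln\lambda|^{1/2}(1+o(1))\leq\cN_j^+(\lambda)\leq{\mathcal C}_+|\ln\lambda|^{1/2}(1+o(1)),\qquad 0<{\mathcal C}_-<{\mathcal C}_+,
\end{equation}
if it enters the sample. They left the main term as an open problem. Similar bounds were then obtained for periodic edge potentials \cite{mr}, for the Dirichlet half-plane \cite{bmr2} and for Iwatsuka fields \cite{mir}; see \cite{bm,mp} for the spectral shift function. All these works use the invariance of the edge under translations and the resulting band functions. For curved edges there are results on edge currents and on the spectrum between the Landau levels \cite{fgw,hs,lt}. We know of no earlier result on the accumulation of eigenvalues in the presence of an unbounded curved edge.

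We show that the problem is governed by the time $\tau$ at which planar Brownian motion, started at a fixed point $z_0\in D$, leaves $D$. If $V$ is bounded below by a positive constant on some disk in $D$, then
\begin{equation}\label{i1}
1+\cN(\lambda)\asymp\E\min\{\tau,|\ln\lambda|\},\qquad\lambda\downarrow0
\end{equation}
(Theorem \ref{t41}). Here $\asymp$ means that the ratio stays between two positive constants. Thus {\em the eigenvalues are finite in number if and only if $\E\tau<\infty$}. The exponent $1/2$ in \eqref{old} comes from the law ${\mathbb P}(\tau>t)\asymp t^{-1/2}$ of the half-plane. Outside a bounded obstacle ${\mathbb P}(\tau>t)\asymp1/\ln t$, and \eqref{i1} gives the same order as in the absence of an edge.

Next we find the main term. Suppose that
\begin{equation}\label{V}
c\,\dist(z,\C\setminus K)^p\leq V(z)\leq C\one_K(z)
\end{equation}
for some $c,C,p>0$, where $K$ is the closure of a non-empty bounded open set with Lipschitz boundary. Let $K\subset D$ and $L:=\frac12|\ln\lambda|$, and let $w$ solve the obstacle problem
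$$
-\Delta w=b\one_{\{w<L\}}\ \text{ and }\ 0\leq w\leq L\ \text{ in } D\setminus K,\qquad w=0\ \text{ on }\partial D\cup\partial K .
$$
Then, with ${\bf n}$ the outer normal of $K$ (see Section \ref{s5} for non-smooth $K$),
\begin{equation}\label{i2}
\cN(\lambda)=\Phi(\lambda)+O\big(\ln(2+\Phi(\lambda))\big),\qquad \Phi(\lambda):=\frac1{2\pi}\int_{\partial K}\frac{\partial w}{\partial {\bf n}}\,ds
\end{equation}
(Theorem \ref{t61}). The order of the remainder cannot be improved.

Finally, we evaluate the main term for a sector of opening $\alpha$, allowing $K$ to cross the edge (Theorem \ref{t71}). An acute sector carries only finitely many eigenvalues, although it contains arbitrarily large disks. A quadrant carries infinitely many, and they approach the Landau level at a doubly exponential rate. For $\alpha>\pi/2$ the order of growth is $|\ln\lambda|^{1-\pi/(2\alpha)}$. The case $\alpha=\pi$ gives the coefficient missing in \eqref{old}, under the hypotheses of that theorem.

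Several of our tools have a history. The torsion function and the mean exit time control the low eigenvalues of the Dirichlet--Pauli operator on a bounded domain in the semiclassical limit \cite{hps,blrs}. Envelopes and obstacle problems describe norms of holomorphic sections on compact manifolds \cite{bb}, and the exponentially small singular values of the $\bar\partial$ operator \cite{hsv}. Replacing a measure by the zeros of a polynomial is a standard device of approximation theory \cite{st}. The difficulty particular to our problem is that the edge is not compact, while the main term may grow very slowly. In passing from integral to pointwise bounds along the edge one naturally loses $O(\ln L)$, and for the quadrant this is already the size of the answer. We reduce the loss to the logarithm of the main term by using the fact that harmonic measure has finite entropy at the unit scale (Propositions \ref{p23} and \ref{p42}).

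The plan is as follows. Section \ref{s2} contains the potential theory, and Section \ref{s3} the reduction to a single Landau level. In Section \ref{s4} we state \eqref{i1} and prove its upper half. Section \ref{s5} introduces $\Phi$ and the associated polynomials. In Section \ref{s6} we prove \eqref{i2} and complete the proof of \eqref{i1}. Section \ref{s7} deals with sectors.

The letters $c,C$ denote positive constants which may change from line to line. They may depend on $b,D,z_0,W,V,K,j$, but not on $\lambda$ or $L$, nor on the variable points and functions. We always take $\lambda=e^{-2L}$ with $L$ large.

\section{Basic properties of the truncated torsion function}\label{s2}

We call $U$ {\em $b$-subharmonic} if $U+b|z|^2/4$ is subharmonic. The maximum principle is used in the following form \cite[Theorem 3.6.9]{ran}. Let the complement of an open set contain a disk. If a subharmonic function on this set is bounded above, and its upper limit at every finite boundary point is non-positive, then it is non-positive. By Harnack's inequality we also mean its following consequence. If $q\geq0$ and $-b\leq\Delta q\leq0$ in $B(z,\rho)$, $\rho\leq1$, then $1+q\asymp1+q(z)$ in $B(z,\rho/2)$.

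\begin{lemma}\label{l21}
Let $0<r\leq1$, $\kappa>0$, $A\geq0$, $M\geq2$, and let $U\leq M$ be $b$-subharmonic in $B(\zeta,r)$. Suppose that for each $\rho\leq r$ we have $U\leq A\ln(2/\rho)$ on a subset of $B(\zeta,\rho)$ of area at least $\kappa\rho^2$. Then
\begin{equation}\label{dec}
\sup_{B(\zeta,\rho)}U\leq C\big(M\rho^\gamma+A\ln(2/\rho)\big)\quad(\rho\leq r),\qquad U(\zeta)\leq C(1+A)\ln M,
\end{equation}
where $C$ and $\gamma\in(0,1]$ depend only on $b,r,\kappa$.
\end{lemma}
\begin{proof}
Put $M(\rho):=\sup_{B(\zeta,\rho)}\max\{U,0\}$. Let $3\rho\leq r$. For $z\in B(\zeta,\rho)$ we have $B(\zeta,\rho)\subset B(z,2\rho)\subset B(\zeta,3\rho)$, and the mean value inequality on the middle disk gives
$$
M(\rho)\leq\Big(1-\frac{\kappa}{4\pi}\Big)M(3\rho)+A\ln(2/\rho)+b\rho^2 .
$$
Iteration yields the first estimate. For the second take $\rho=rM^{-1/\gamma}$.
\end{proof}

We shall use the lemma with finitely many pairs $(r,\kappa)$, and $\gamma$ will be the smallest of the resulting exponents. The area condition will always come from a cone at a Lipschitz boundary.

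\begin{pr}\label{p22}
Let $O\neq\C$ be a uniformly Lipschitz open set, and $L>0$.

{\rm (i)} There is a unique $v=v_L^O\in C(\C)$ such that $0\leq v\leq L$, $v=0$ outside $O$, and $-\Delta v=b\one_{\{v<L\}}$ in $O$. It is $b$-subharmonic in $\C$.

{\rm (ii)} Let $U\leq L$ be upper semicontinuous on $\overline O$, $b$-subharmonic in $O$, and non-positive on $\partial O$. Then $U\leq v$. In particular, $v_L^O$ increases with $O$, and $v_L^O\leq v_{L'}^O\leq(L'/L)v_L^O$ for $L'\geq L$.

{\rm (iii)} Let $\tau_z$ be the exit time from $O$ of standard Brownian motion started at $z\in O$, and $T:=2L/b$. Then $\frac b2\,\E\min\{\tau_z,T\}\leq v(z)\leq b\,\E\min\{\tau_z,T\}$.
\end{pr}
\begin{proof}
If $v$ is as in (i), the maximum principle for $U-v$ in $O\cap\{v<L\}$ gives (ii), and with it uniqueness. On a smooth bounded open set, $v$ is the solution of the classical obstacle problem \cite[Chapter IV]{ks}. Being non-negative, it is $b$-subharmonic after extension by zero. Exhaust $O$ by such sets. The solutions increase, and are bounded in $W^{2,s}_{\rm loc}(O)$ for all $s<\infty$. By Lemma \ref{l21} with $A=0$ they tend to zero at $\partial O$ uniformly. Their limit satisfies $-\Delta v=b$ in $O\cap\{v<L\}$, and $\Delta v=0$ a.e.\ on $\{v=L\}$. This proves (i).

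Let $X_t$ be the Brownian motion. By It\^o's formula, for every stopping time $\sigma\leq\min\{\tau_z,T\}$,
$$
v(z)=\E\Big(v(X_\sigma)+\frac b2\int_0^\sigma\one_{\{v<L\}}(X_t)\,dt\Big).
$$
The choice $\sigma=\min\{\tau_z,T\}$ gives the upper bound, since $L\,{\mathbb P}(\tau_z>T)\leq\frac b2\E\min\{\tau_z,T\}$. For the lower bound, stop also on reaching the set where $v=L=bT/2$.
\end{proof}

We call $v_L:=v_L^D$ the {\em truncated torsion function}, and set
$$
m=m(L):=2+v_L(z_0).
$$
This is a non-decreasing function of $L$. Since planar Brownian motion is recurrent, $\tau<\infty$ almost surely. Hence Proposition \ref{p22} and Harnack's inequality give
\begin{equation}\label{m}
m\asymp\E\min\{\tau,|\ln\lambda|\},\qquad m=o(L),\qquad 1+v_L\asymp m\ \text{ on compact subsets of } D.
\end{equation}
The next proposition controls $v_L$ along the whole edge by $m$ and a single harmonic function.

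\begin{pr}\label{p23}
There exist $r_1\in(0,1)$ and a function $h\in C(\overline D)$, harmonic in $D$ and independent of $L$, such that $h(z)\geq\ln(3+|z|)$ and
\begin{equation}\label{key}
h(z')\leq e^{h(z)},\qquad v_L(z')\leq m\,e^{h(z)}
\end{equation}
for all $\zeta\in\partial D$ and $z,z'\in\overline D\cap B(\zeta,r_1)$.
\end{pr}
\begin{proof}
Let $G$ be the Green function of $-\Delta$ in $D$, extended by zero, and $g:=G(\cdot,z_0)$. Let $\omega_z$ be the harmonic measure of $D$ at $z$. Fix $R>0$ small compared with $1$, $r_0/(1+M_0)$ and $\dist(z_0,\partial D)$. We use two standard properties of Lipschitz domains, the Harnack chain condition and the Carleson estimate \cite{jk}. They provide $r\in(0,R/4)$ and points $A_\zeta\in B(\zeta,r)$, $\zeta\in\partial D$, with $B(A_\zeta,2cr)\subset D$, such that uniformly in $\zeta$:

(a) $g(A_\zeta)\asymp g(A_{\zeta'})$ if $\zeta'\in\partial D$ and $|\zeta-\zeta'|\leq R$;

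(b) if $q\geq0$ is harmonic in $D\cap B(\zeta,R)$ and vanishes continuously on $\partial D\cap B(\zeta,R)$, then $q\leq Cq(A_\zeta)$ in $D\cap B(\zeta,r)$.

For $\zeta\in\partial D$ put $g^*(\zeta):=\sup_{B(\zeta,r)}g$ and $\sigma(\zeta):=\ln(1+1/g^*(\zeta))$. By (b), $g^*(\zeta)\asymp g(A_\zeta)$. Thus $\sigma$ is continuous, and by (a) its oscillation on $\partial D\cap B(\zeta,R)$ is bounded uniformly in $\zeta$.

{\em Step 1.} Let $0\leq q\in C(\overline D)$, with $-b\leq\Delta q\leq0$ in $D$. We claim that
\begin{equation}\label{step1}
\sup_{D\cap B(\zeta,r)}q\leq C(1+q(z_0))e^{\sigma(\zeta)}+\sup_{\partial D\cap B(\zeta,R)}q .
\end{equation}
Let $q_1$ be the bounded harmonic function in $D\cap B(\zeta,R)$ with boundary data $q$ on $D\cap\partial B(\zeta,R)$ and $0$ elsewhere. Then $q_1\leq q\leq q_1+bR^2/4+\sup_{\partial D\cap B(\zeta,R)}q$. By (b) applied to $q_1$, it remains to estimate $q(A_\zeta)$. On $B(A_\zeta,cr)$ we have $1+q\asymp1+q(A_\zeta)$. Outside this disk $G(\cdot,A_\zeta)\leq C$, because $B(\zeta,r)\setminus D$ contains a disk of fixed radius. By the maximum principle, $(1+q(A_\zeta))G(\cdot,A_\zeta)\leq C(1+q)$ in $D\setminus B(A_\zeta,cr)$. Evaluating at $z_0$, we get \eqref{step1}.

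{\em Step 2.} We show that $\int\sigma\,d\omega_{z_0}<\infty$. Fix $z_*\notin\overline D$, and set $h_0(z):=\ln|z-z_*|+C$, with $C$ so large that $h_0(z)\geq\ln(3+|z|)$ on $\overline D$. Since $h_0$ is positive and harmonic, $\int h_0\,d\omega_{z_0}\leq h_0(z_0)$. Next, $\Delta g=\omega_{z_0}$ in $\C\setminus\{z_0\}$. Testing with a cut-off function, we get $\omega_{z_0}(B(\zeta,r/2))\leq Cg^*(\zeta)$.

Cover $\partial D$ by disks $B(\zeta_k,r/2)$ with centers $\zeta_k\in\partial D$ at mutual distances at least $r/2$. If $g^*(\zeta_k)\geq(3+|\zeta_k|)^{-6}$, then $\sigma\leq Ch_0$ on $\partial D\cap B(\zeta_k,r/2)$. Otherwise the $k$th disk contributes to the integral at most
$$
Cg^*(\zeta_k)(1+\sigma(\zeta_k))\leq Cg^*(\zeta_k)^{1/2}\leq C(3+|\zeta_k|)^{-3},
$$
and these numbers have a finite sum.

{\em Step 3.} By Step 2, $h_1(z):=\int\sigma\,d\omega_z$ is harmonic in $D$. It takes the boundary values $\sigma$ continuously. Indeed, given $\zeta$, split $\sigma$ into two continuous non-negative parts, one compactly supported and the other vanishing in $B(\zeta,R)$. The harmonic extensions of the truncations of the second part are uniformly bounded in $B(\zeta,r)$ by (b). Hence they tend to zero at $\zeta$ uniformly, by Lemma \ref{l21}.

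Put $\tilde h:=h_0+h_1\geq1$. Its oscillation on $\partial D\cap B(\zeta,R)$ is at most a constant $C_0$. By \eqref{step1},
$$
\tilde h\leq Ce^{\tilde h(\zeta)},\qquad v_L\leq Cm\,e^{\tilde h(\zeta)}\qquad\text{in } D\cap B(\zeta,r).
$$
The function $\max\{\tilde h(\zeta)-C_0-\tilde h,0\}$, extended by zero outside $D$, is subharmonic in $B(\zeta,r)$ and at most $\tilde h(\zeta)$. By Lemma \ref{l21} it is at most $\tilde h(\zeta)/2$ in $B(\zeta,r_1)$, for some $r_1<r$ independent of $\zeta$. Therefore $\tilde h(\zeta)\leq C\tilde h(z)$ for $z\in\overline D\cap B(\zeta,r_1)$. A sufficiently large multiple $h$ of $\tilde h$ satisfies \eqref{key}.
\end{proof}

For $z\in\overline D$ set
$$
\ell(z):=\ln m+h(z),\qquad \delta(z):=\min\{1,\dist(z,\partial D)\}.
$$
The function $\ell$ is harmonic in $D$. As $m\geq2$ and $\ell\geq1$, constant factors can be absorbed into $m^C$ and $e^{C\ell}$. By \eqref{key} and Lemma \ref{l21}, $v_L\leq Ce^{\ell}\delta^\gamma$ wherever $\delta<r_1$. Consequently,
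\begin{equation}\label{layer}
\delta^{-1}\leq e^{C\ell}\qquad\text{on }\{v_L\geq1\}.
\end{equation}

\section{Effective Hamiltonians}\label{s3}

Let $P_j$ be the orthogonal projection onto $\cL_j:={\rm Ker}\,(H_b-\Lambda_j)$. For $s>0$, let $n_j(s,\lambda)$ be the largest dimension of a subspace of $\cL_j$ whose non-zero elements satisfy
\begin{equation}\label{form}
\int V|u|^2>s\int(W+\lambda)|u|^2 .
\end{equation}
Thus $n_j(s,\lambda)$ counts the eigenvalues of the Toeplitz operator $P_j(s^{-1}V-W)P_j$ above $\lambda$. This operator takes the place of the fibered effective Hamiltonian of \cite{bmr1}.

\begin{theorem}\label{t31}
There exist $s_1,s_2>0$ such that for $0<\lambda<\lambda_0$
$$
n_j(s_1,\lambda)-C\leq\cN_j^\pm(\lambda)\leq n_j(s_2,\lambda)+C,\qquad \cN_D(\lambda)\leq\cN_1^-(\lambda)+C .
$$
\end{theorem}
\begin{proof}
The last inequality follows from the mini-max principle, since $W=0$ in $D$. For a compact operator $Y$, denote by $n_*(s;Y)$ the number of its singular values greater than $s$. If $Y=Y^*$, denote by $n_+(s;Y)$ the number of its eigenvalues greater than $s$. Put $T_\lambda:=\mp(H_b-\Lambda_j)+W+\lambda$. The Birman--Schwinger principle gives
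$$
\cN_j^\pm(\lambda)=n_+(1;V^{1/2}T_\lambda^{-1}V^{1/2})+O(1).
$$
For $0\leq\lambda\leq\lambda_0$, the compression of $T_\lambda$ to $\cL_j^\perp$ has no spectrum in $(-\lambda_0,2b)$. Let $R_\lambda$ be its inverse, extended by zero on $\cL_j$, so that $-1/\lambda_0\leq R_\lambda\leq1/(2b)$. The Schur complement $S_\lambda:=\lambda+P_jWP_j-P_jWR_\lambda WP_j$ acts in $\cL_j$. Since $W^2\leq W_*W$,
\begin{equation}\label{schur}
\Big(1-\frac{W_*}{2b}\Big)(\lambda+P_jWP_j)\leq S_\lambda\leq\Big(1+\frac{W_*}{\lambda_0}\Big)(\lambda+P_jWP_j).
\end{equation}
Moreover,
$$
V^{1/2}T_\lambda^{-1}V^{1/2}=V^{1/2}R_\lambda V^{1/2}+Y_\lambda Y_\lambda^*,\qquad Y_\lambda:=V^{1/2}(I-R_\lambda W)P_jS_\lambda^{-1/2}.
$$
The operator $V^{1/2}R_\lambda$ is compact and norm continuous in $\lambda\in[0,\lambda_0]$. By \eqref{schur}, $\|WP_jS_\lambda^{-1/2}\|\leq C$. The Weyl and Ky Fan inequalities therefore give
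$$
n_*(2;V^{1/2}P_jS_\lambda^{-1/2})-C\leq\cN_j^\pm(\lambda)\leq n_*(1/2;V^{1/2}P_jS_\lambda^{-1/2})+C .
$$
A second use of \eqref{schur} ends the proof.
\end{proof}

Let us recall the structure of $\cL_j$. Put $a:=2\partial_{\bar z}+bx$ and $a^*:=-2\partial_z+bx$, so that $H_b=a^*a+b=aa^*-b$. The equation $af=0$ means that $e^{bx^2/2}f$ is holomorphic, and then $\ln|f|$ is $b$-subharmonic. If $af=0$ in an open set, then
\begin{equation}\label{uf}
u:=(a^*)^{j-1}f
\end{equation}
solves $H_bu=\Lambda_ju$ there, and $a^{j-1}u=(2b)^{j-1}(j-1)!\,f$. Formula \eqref{uf} maps $\cL_1$ bijectively onto $\cL_j$. From now on $u$ and $f$ are always related by \eqref{uf}. If $af=0$ in $B(z,\rho)$, $\rho\leq1$, then the interior estimates for elliptic equations give
\begin{equation}\label{int1}
|f(z)|\leq C\rho^{-j}\|u\|_{L^2(B(z,\rho))},
\end{equation}
\begin{equation}\label{int2}
|u(z)|+|au(z)|+|a^*u(z)|\leq C\rho^{-j}\sup_{B(z,\rho)}|f| .
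\end{equation}
The constants do not depend on $z$, because $a$ and $a^*$ commute with the magnetic translations.

\section{Necessary and sufficient condition for the boundedness of $\cN(\lambda)$}\label{s4}

\begin{theorem}\label{t41}
Let $D$ be a uniformly Lipschitz domain and let $W$ satisfy \eqref{W}. Let $V\geq0$ be bounded and compactly supported, with $V\geq c>0$ on some disk in $D$. Then each of the functions $\cN=\cN_j^\pm$, $j\in\mathbb N$, and $\cN=\cN_D$ satisfies
$$
1+\cN(\lambda)\asymp\E\min\{\tau,|\ln\lambda|\},\qquad\lambda\downarrow0 .
$$
In particular, $\cN$ is bounded if and only if $\E\tau<\infty$. The upper bound holds without the positivity assumption on a disk.
\end{theorem}

{\em Remark.} For simply connected $D$, we have $\E\tau<\infty$ exactly when a conformal map of the unit disk onto $D$ belongs to the Hardy space $H^2$ \cite{bur}.

\medskip

Here we prove the upper bound; the lower one is obtained at the end of Subsection \ref{ss61}. We say that $f\in\cL_1$ is {\em normalized} if $\int(W+\lambda)|u|^2=1$.

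\begin{pr}\label{p42}
Every normalized $f$ satisfies
\begin{equation}\label{ap1}
\ln|f|\leq L+C\ \text{ in }\C,\qquad \ln|f|\leq v_L+C\ell\ \text{ in }\overline D .
\end{equation}
Moreover, $\ln|f|\leq C_Em$ on every bounded set $E\subset\C$.
\end{pr}
\begin{proof}
Put $U:=\ln|f|$. Since $\|u\|\leq e^L$, estimate \eqref{int1} gives $U\leq L+C_0$ with some $C_0\geq1$. Together with \eqref{W}, it also gives
\begin{equation}\label{wall}
U(z)\leq C\ln\frac{2}{\min\{1,\dist(z,D)\}},\qquad z\notin\overline D .
\end{equation}
Let $X$ be the least number such that $X\geq C_0$ and $U\leq X\ell$ on $\partial D$. It is finite because $U$ is bounded above. Proposition \ref{p22}(ii) applies to $U-X\ell$, so that
$$
U\leq v_L+X\ell\qquad\text{in }\overline D .
$$
We have to show that $X\leq C$. Let $\zeta\in\partial D$. By \eqref{key}, $U\leq2Xe^{\ell(\zeta)}$ in $\overline D\cap B(\zeta,r_1)$. The integral of the right side of \eqref{wall} over $B(\zeta,r_1)\setminus\overline D$ is bounded uniformly in $\zeta$. The mean value inequality on disks of radius $r_1/2$ thus yields
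\begin{equation}\label{near}
U\leq CXe^{\ell(\zeta)}\qquad\text{in } B(\zeta,r_1/2).
\end{equation}
By \eqref{wall} and \eqref{near}, Lemma \ref{l21} applies with $A=C$ and $M=CXe^{\ell(\zeta)}$. It gives $U(\zeta)\leq C(1+\ln X)\ell(\zeta)$. As $X$ is minimal, $X\leq\max\{C_0,C(1+\ln X)\}$, whence $X\leq C$. The last assertion follows from \eqref{near} near $\partial D$, and from \eqref{wall}, \eqref{ap1} and \eqref{m} elsewhere.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t41}]
Let ${\rm supp}\,V\subset B(0,R)$, $R\geq1$, and fix $s>0$. Suppose that a normalized $f$ vanishes to order $n$ at the origin. By Proposition \ref{p42} on $B(0,4R)$ and the Schwarz lemma for $e^{bx^2/2}f$, we have $|f|\leq2^{-n}e^{Cm}$ in $B(0,2R)$. By \eqref{int2}, $\int V|u|^2\leq s$ as soon as $n\geq C_sm$. Thus \eqref{form} fails on a subspace of codimension at most $C_sm+1$, and $n_j(s,\lambda)\leq C_sm+1$. Now apply Theorem \ref{t31} and \eqref{m}.
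\end{proof}

\section{Reduction to polynomials}\label{s5}

In this section and the next, $K\subset D$ is the closure of a non-empty bounded Lipschitz open set, and $K_1\subset D$ is a fixed compact neighborhood of $K$. Put $w_L:=v_L^{D\setminus K}\leq v_L$. Since $w_L$ is $b$-subharmonic, there is a measure $\nu=\nu_L\geq0$ on $\partial K$ such that
\begin{equation}\label{nu}
\Delta w_L=\nu-b\one_{\{w_L<L\}\setminus K}\qquad\text{in } D .
\end{equation}
We define
$$
\Phi=\Phi(\lambda):=\frac{\nu(\partial K)}{2\pi}.
$$
For smooth $K$ this agrees with \eqref{i2}. We write $G\mu$ for the Green potential in $D$ of a measure or function $\mu$. Let $\mu_K$ be the capacitary measure of $K$ in $D$; it is carried by $\partial K$, and $G\mu_K=1$ on $K$.

\begin{pr}\label{p51}
{\rm (i)} For $\rho\leq1$ and $\zeta\in\partial K$ we have $w_L\leq Cm\rho^\gamma$ in $B(\zeta,\rho)$, and $\nu(B(\zeta,\rho))\leq Cm\rho^\gamma$. The potential $G\nu$ is continuous on $\overline D$, vanishes on $\partial D$, and $G\nu\leq Cm$.

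{\rm (ii)} We have
\begin{equation}\label{cap}
\int v_L\,d\mu_K-C\leq2\pi\Phi\leq\Big(1+\frac{Cm}{L}\Big)\int v_L\,d\mu_K .
\end{equation}
In particular, $1+\Phi\asymp m$.
\end{pr}
\begin{proof}
By \eqref{m} and \eqref{key}, $w_L\leq v_L\leq Cm$ on any fixed bounded set. Lemma \ref{l21} now gives the bound on $w_L$, and testing \eqref{nu} with a cut-off function gives the bound on $\nu$. Since $\C\setminus D$ contains a disk, $G(z,\zeta)\leq C+\frac1{2\pi}\max\{0,-\ln|z-\zeta|\}$ for $\zeta\in K$. The assertions about $G\nu$ follow.

The function $q:=w_L+G\nu$ is $b$-subharmonic in $D$, vanishes on $\partial D$, and is at most $L+Cm$. By Proposition \ref{p22}(ii), $q\leq v_{L+Cm}\leq(1+Cm/L)v_L$. On the other hand, $v_L-q-bG\one_K$ is bounded, subharmonic in $D\cap\{w_L<L\}$, and non-positive on the rest of $\overline D$. Hence $v_L\leq q+C$. Finally, $\int q\,d\mu_K=\int G\mu_K\,d\nu=2\pi\Phi$. This proves \eqref{cap}, and the last claim follows from \eqref{m}.
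\end{proof}

\begin{pr}\label{p52}
Let $\theta\in[1/2,2]$ and $\cU(z):=\frac\theta{2\pi}\int\ln|z-\zeta|\,d\nu(\zeta)$. There exist points $z_1,\dots,z_n\in\partial K$, with $\theta\Phi-C\leq n\leq\theta\Phi$ and with mutual distances at least $2\eta$, where $\eta:=cm^{-1/\gamma}$, such that $\Pi(z):=\prod_i(z-z_i)$ satisfies
\begin{equation}\label{atom}
e^{-C\ell(z)}\leq\frac{|\Pi(z)|\,e^{-\cU(z)}}{\min\{1,|z-z_1|,\dots,|z-z_n|\}}\leq e^{C\ell(z)},\qquad z\in\overline D .
\end{equation}
At the points $z_i$ the quotient is defined by continuity. The constants do not depend on $\theta$.
\end{pr}
\begin{proof}
Put $\tilde\nu:=\theta\nu/(2\pi)$. The boundary $\partial K$ consists of finitely many disjoint Lipschitz Jordan curves. Run once along each of them, and mark a point whenever the accumulated $\tilde\nu$-mass first reaches a positive integer. Both arcs joining two marked points of a curve have mass at least $1$, and the shorter arc has length comparable to the chord. So the separation follows from Proposition \ref{p51}(i), provided that $c$ is small.

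Let $k_z(\zeta):=\ln\max\{|z-\zeta|,\eta\}$. Along each curve, the distribution functions of $\tilde\nu$ and of the marked points differ by at most $1$. Integrating by parts, and using that the length of $\partial K\cap B(z,\rho)$ is at most $C\rho$, we get
$$
\Big|\sum_ik_z(z_i)-\int k_z\,d\tilde\nu\Big|\leq C\sup_{\partial K}|k_z|+\int_{\partial K}\frac{|d\zeta|}{\max\{|z-\zeta|,\eta\}}\leq C\ell(z).
$$
Further,
$$
0\leq\int k_z\,d\tilde\nu-\cU(z)=\int_0^\eta\tilde\nu(B(z,\rho))\,\frac{d\rho}\rho\leq C .
$$
At most one $z_i$ lies in $B(z,\eta)$. Hence $\sum_ik_z(z_i)$ differs by at most $\ln(1/\eta)$ from the logarithm of $|\Pi(z)|/\min\{1,|z-z_1|,\dots,|z-z_n|\}$.
\end{proof}

\section{Asymptotics of $\cN(\lambda)$ as $\lambda\downarrow0$}\label{s6}

\begin{theorem}\label{t61}
Let $D$ be a uniformly Lipschitz domain, let $W$ satisfy \eqref{W}, and let $V$ satisfy \eqref{V} with $K\subset D$. Then each of the functions $\cN=\cN_j^\pm$, $j\in\mathbb N$, and $\cN=\cN_D$ satisfies
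\begin{equation}\label{main}
\cN(\lambda)=\Phi(\lambda)+O\big(\ln(2+\Phi(\lambda))\big),\qquad\lambda\downarrow0 .
\end{equation}
If $\E\tau=\infty$, then $\Phi(\lambda)\to\infty$ and
\begin{equation}\label{main2}
\cN(\lambda)=\frac{1+o(1)}{2\pi}\int v_L\,d\mu_K,\qquad L=\tfrac12|\ln\lambda| .
\end{equation}
\end{theorem}

{\em Remark.} In \eqref{main2} the function $v_L$ does not depend on the perturbation, and the measure $\mu_K$ does not depend on $\lambda$. Neither depends on the Landau level, on the strength of $V$, or on the nature of the wall.

\medskip

Relation \eqref{main2} follows from \eqref{main}, \eqref{cap} and \eqref{m}. If $m$ is bounded, then so are $\Phi$ and, by Section \ref{s4}, $\cN$. We may therefore assume that $m\to\infty$, and we must show that $|\cN-\Phi|\leq C\ln m$. By Proposition \ref{p51} and the positivity of $G$, there are $c_1,C_1>0$ such that for large $L$
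\begin{equation}\label{Gnu}
G\nu\geq c_1m\ \text{ on } K_1,\qquad G\nu\leq C_1L\ \text{ in } D .
\end{equation}
Let $N\geq1$ be a constant to be chosen, and put
$$
\varepsilon:=Nm^{-1}\ln m .
$$
We take $L$ so large that $(C_1+1)\varepsilon\leq1/2$. With this proviso, the constants $C$ below do not depend on $N$.

\subsection{Lower bound of $\cN(\lambda)$}\label{ss61}

Set
$$
\psi:=(1-C_1\varepsilon)w_L+\varepsilon G\nu,\qquad\theta:=1-(C_1+1)\varepsilon,
$$
and let $\cU$, $z_i$, $\Pi$ be given by Proposition \ref{p52}. By \eqref{nu}, $-b\leq\Delta(\psi-\cU)\leq0$ in $D$. By \eqref{Gnu}, $\psi\leq L$. Thus Proposition \ref{p22}(ii) and \eqref{Gnu} give
\begin{equation}\label{psi}
\psi\leq v_L\ \text{ in } D,\qquad\psi\geq c_1N\ln m\ \text{ on } K .
\end{equation}

{\em Step 1: a holomorphic factor.} Let $N_1>0$ be a constant which will be fixed in Step 2, independently of $N$. The continuous function $\varphi:=\psi-\cU+bx^2/2-N_1h$ satisfies $0\leq\Delta\varphi\leq b$ in $D$.

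We use the following case of the Ohsawa--Takegoshi theorem \cite{ot}. If $\varphi$ is subharmonic in a bounded planar domain and finite at a given point, then there is a holomorphic $F$, equal to $e^\varphi$ at that point, such that $\int|F|^2e^{-2\varphi}$ is at most a constant depending only on the diameter of the domain. The map $\xi(z)=1/(z-z_*)$, $z_*\notin\overline D$, takes $D$ onto a bounded domain. Pulling back and multiplying by $\xi'(z)/\xi'(z_0)$, we obtain $F$ holomorphic in $D$ such that $Z:=|F|e^{-\varphi}$ satisfies
$$
Z(z_0)=1,\qquad\int_DZ^2\leq C .
$$
Since $\ln Z$ is $b$-subharmonic, the mean value inequality gives $Z\leq C/\delta$, with $C$ independent of $N_1$.

The subharmonic functions $\ln Z+b|z|^2/4$ are thus locally bounded above, uniformly in $L$, and they have a fixed value at $z_0$. As $D$ is connected, they form a bounded set in $L^1_{\rm loc}(D)$ \cite[Theorem 4.1.9]{hor}. Hence $F$ has at most $C$ zeros $\zeta_k$ in $K_1$, counted with multiplicity, and the Riesz decomposition gives $Z(z)\geq c\prod_k|z-\zeta_k|$ on $K$. Let $I$ be the set of those $i$ for which $B(z_i,\eta)$ contains no $\zeta_k$. These disks are disjoint, so that
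\begin{equation}\label{I}
\#I\geq n-C\geq\Phi-CN\ln m,\qquad Z(z_i)\geq m^{-C}\quad(i\in I).
\end{equation}

{\em Step 2: the trial space.} Consider the functions
$$
f(z)=e^{-bx^2/2}F(z)\sum_{i\in I}t_i\frac{\Pi(z)}{z-z_i},\qquad t_i\in\C .
$$
They solve $af=0$ in $D$, and form a space of dimension $\#I$. Assume that $\max|t_i|=1$, and define $u$ in $D$ by \eqref{uf}. From \eqref{atom} and $n\leq Cm$ we get
\begin{equation}\label{fup}
|f|\leq\delta^{-1}e^{\psi+C\ell-N_1h}\qquad\text{in } D .
\end{equation}
Put $v^*(z):=\sup_{B(z,\delta(z)/2)}v_L$. On this disk $h(z)/3\leq h\leq3h(z)$, by Harnack's inequality. Combining \eqref{fup} with \eqref{int2}, \eqref{psi} and \eqref{layer}, we find that on $\{v_L\geq1\}$
$$
\delta^{-2}\big(|u|+|au|+|a^*u|\big)\leq e^{v^*+C_2\ell-N_1h/3},
$$
with $C_2$ independent of $N$ and $N_1$. We now fix $N_1:=3C_2+6$. Then
\begin{equation}\label{uup}
\delta^{-2}\big(|u|+|au|+|a^*u|\big)\leq m^{C}e^{v^*}(3+|z|)^{-2}\qquad\text{on }\{v_L\geq1\}.
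\end{equation}

{\em Step 3: the size on $K$.} Choose $i$ with $|t_i|=1$. By \eqref{atom}, \eqref{psi} and \eqref{I}, $|f(z_i)|\geq m^{c_1N-C}$. Put $J:=\max\{1,\|V^{1/2}u\|\}$ and $U:=\ln(|f|/J)$. By \eqref{fup} and \eqref{psi}, $U\leq Cm$ on $K_1$. By \eqref{V} and \eqref{int1}, $U\leq C\ln(2/\rho)$ at the points of $K$ lying at distance $\rho\in(0,1]$ from $\partial K$. Lemma \ref{l21} gives $U(z_i)\leq C\ln m$, that is, $J\geq m^{c_1N-C}$. For large $N$ the exponent is positive, and therefore
\begin{equation}\label{big}
\|V^{1/2}u\|\geq m^{c_1N-C}.
\end{equation}

{\em Step 4: the cut-off.} Fix $\vartheta\in C^\infty(\R;[0,1])$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\chi:=\vartheta(v_L)$. For large $L$ this function is smooth in $\C$, vanishes near $\C\setminus D$, and equals $1$ on $K$. Its derivatives are supported in $\{1\leq v_L\leq2\}$. On this set $v^*\leq C$ by Harnack's inequality. Hence $|\nabla v_L|\leq C/\delta$ and $|\nabla\chi|+|\Delta\chi|\leq C\delta^{-2}$ there. Also, $v^*\leq L$ everywhere. Since $(H_b-\Lambda_j)(\chi u)=[H_b,\chi]u$, estimate \eqref{uup} yields
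\begin{equation}\label{small}
\lambda\|\chi u\|^2\leq m^C,\qquad\|(H_b-\Lambda_j)(\chi u)\|+\|u\nabla\chi\|\leq m^C .
\end{equation}

As $H_b$ is essentially self-adjoint on $C_0^\infty(\R^2)$, the function $\chi u$ belongs to its domain. Put $\hat u:=P_j(\chi u)$. The Landau levels are $2b$ apart, so $\|\hat u-\chi u\|\leq m^C$. Since $W\chi u=0$, we get from \eqref{big} and \eqref{small}
$$
\int(W+\lambda)|\hat u|^2\leq m^C,\qquad\|V^{1/2}\hat u\|\geq m^{c_1N-C}-m^C .
$$
Fix $N$ sufficiently large. Then, for large $L$, the linear map $f\mapsto\hat u$ is injective, and \eqref{form} with $s=s_1$ holds on its range. By \eqref{I} and Theorem \ref{t31}, $\cN_j^\pm\geq\Phi-CN\ln m$.

For the hard wall take $j=1$, so that $u=f$ and $a(\chi u)=2u\,\partial_{\bar z}\chi$. Cutting off at infinity, we see that $\chi u$ lies in the form domain of $H_D$. The quadratic form of $H_D-V-b+\lambda$ takes on $\chi u$ the value
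$$
\|a(\chi u)\|^2+\lambda\|\chi u\|^2-\|V^{1/2}u\|^2,
$$
which is negative by \eqref{big} and \eqref{small}. Thus $\cN_D\geq\#I\geq\Phi-CN\ln m$ as well.

\begin{proof}[Proof of the lower bound in Theorem \ref{t41}]
We may assume that $m\to\infty$. We have $V\geq c\one_K$ for a closed disk $K\subset D$, and both $n_j(s,\lambda)$ and $\cN_D(\lambda)$ are monotone in $V$. Hence $\cN\geq\Phi-C\ln m\geq cm$ for large $L$, by Proposition \ref{p51}(ii). It remains to recall \eqref{m}.
\end{proof}

\subsection{Upper bound of $\cN(\lambda)$}\label{ss62}

\begin{pr}\label{p62}
For large $L$ there is a set of at most $\Phi+CN\ln m$ points such that every normalized $f$ vanishing at these points satisfies
$$
\ln|f|\leq2w_L-(c_1N-C)\ln m\qquad\text{on } K_1 .
$$
\end{pr}
\begin{proof}
This time set
$$
\psi:=(1+C_1\varepsilon)w_L-\varepsilon G\nu+bG\one_K,\qquad\theta:=1+(C_1+1)\varepsilon,
$$
and take $\cU$, $z_i$, $\Pi$ from Proposition \ref{p52}. Then $n\leq\Phi+CN\ln m$. Put $O:=D\cap\{w_L<L\}$. By \eqref{m}, $K_1\subset O$ for large $L$. By \eqref{nu}, $\Delta(\psi-\cU)\leq-b$ in $O$. So if $f$ vanishes at all the $z_i$, the function
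$$
Y:=\ln|f/\Pi|+\cU-\psi
$$
is subharmonic in $O$.

On $\overline D\setminus K_1$, estimate \eqref{atom} gives $Y\leq\ln|f|-\psi+C\ell$. At a point of $\partial O$ which lies on $\partial D$ we have $\psi=0$, and $\ln|f|\leq C\ell$ by \eqref{ap1}. At any other point of $\partial O$ we have $w_L=L$. There $\psi\geq L$ by \eqref{Gnu}, and $\ln|f|\leq L+C$. Thus, for a suitable $C$, the subharmonic function $Y-C\ell$ is bounded above in $O$ and non-positive on $\partial O$. Hence it is non-positive in $O$. Using \eqref{atom} again, we obtain $\ln|f|\leq\psi+C\ell$ in $O$. On $K_1$ we have $\ell\leq C\ln m$ and $\psi\leq2w_L-c_1N\ln m+C$.
\end{proof}

By Proposition \ref{p51}(i), $w_L\leq C$ within distance $m^{-1/\gamma}$ of $K$. Apply \eqref{int2} on disks of this radius. For $f$ as in Proposition \ref{p62} we get $\int_K|u|^2\leq m^{C-2c_1N}\leq1/m$, once $N$ is fixed sufficiently large. So for large $L$, inequality \eqref{form} with $s=s_2$ fails on a subspace of codimension at most $\Phi+CN\ln m$. By Theorem \ref{t31}, $\cN\leq\Phi+CN\ln m$. This completes the proof of Theorem \ref{t61}.

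\medskip

{\em Remark.} The order of the remainder in \eqref{main} is optimal for every $D$ with $\E\tau=\infty$. Let $K$ be a disk, and let $K'$ be the concentric disk whose radius is smaller by $\rho:=N'm^{-1}\ln m$, $N'\geq1$. Mark the objects associated with $K'$ by a prime. All the constants above are uniform for this family of disks.

On a fixed larger circle we have $1+w_L'\asymp m$, by Harnack's inequality and $1+\Phi'\asymp m$. Comparison with radial functions gives $w_L'\geq cN'\ln m-C$ on $\partial K$, and $w_L'\leq CN'\ln m$ within distance $\rho$ of $K$. Since $w_L'\geq w_L$, equation \eqref{nu} gives $\Delta(w_L'-w_L)\geq\nu'-\nu-b\one_K$. Hence $w_L'-w_L\leq G\nu-G\nu'+C$. Integrating against $\mu_K$, we get $\Phi-\Phi'\geq cN'\ln m-C$.

By Proposition \ref{p62} for $K'$, some $\Phi'+C\ln m$ linear conditions on a normalized $f$ ensure that $\int_{K'}|u|^2\leq1/m$ and $\int_K|u|^2\leq m^{CN'}$. Take $V=\dist(\cdot,\C\setminus K)^p$, so that $V\leq\rho^p$ on $K\setminus K'$. Choosing first $N'$ and then $p$ large, we obtain $\cN\leq\Phi'+C\ln m\leq\Phi-\ln m$ for small $\lambda$.

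\section{Explicit asymptotics for sectors}\label{s7}

Let $D=\{0<\arg z<\alpha\}$ with $0<\alpha<2\pi$, and put $\beta:=\pi/\alpha$. For a compact set $E\subset D$ with capacitary measure $\mu_E$ define
$$
\capa_\alpha(E):=\int\im z^\beta\,d\mu_E(z).
$$
The positive harmonic function $\im z^\beta$ is an increasing limit of Green potentials $G\sigma_k$. Therefore $\capa_\alpha(E)=\sup_k\int G\mu_E\,d\sigma_k$, and $\capa_\alpha$ is monotone. It is continuous along decreasing sequences of compact sets, since the capacitary measures converge weakly. For any compact $K\subset\C$, let $\capa_\alpha(K)$ be the supremum of $\capa_\alpha(E)$ over compact $E\subset K\cap D$.

\begin{theorem}\label{t71}
Let $W$ satisfy \eqref{W}, and let $V$ satisfy \eqref{V}, where $K\cap D\neq\emptyset$ and $\partial K\cap\partial D$ is finite or empty. Let $\cN$ be $\cN_j^\pm$ or $\cN_D$. Then, as $\lambda\downarrow0$:

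{\rm (i)} if $\alpha<\pi/2$, then $\cN(\lambda)=O(1)$;

{\rm (ii)} if $\alpha=\pi/2$, then
$$
\cN(\lambda)=\frac b{4\pi^2}\,\capa_\alpha(K)\,\ln|\ln\lambda|\,(1+o(1));
$$

{\rm (iii)} if $\alpha>\pi/2$, then
$$
\cN(\lambda)=\frac2{\pi^2(2-\beta)}\left(\frac{\sqrt{\pi b}\;\Gamma(\frac\alpha\pi+\frac12)}{2\,\Gamma(\frac\alpha\pi)}\right)^{\beta}\capa_\alpha(K)\,|\ln\lambda|^{1-\beta/2}\,(1+o(1)).
$$
\end{theorem}

{\em Remark.} For the half-plane the coefficient in (iii) equals $\frac{\sqrt b}{2\pi}\capa_\pi(K)$. That the right angle is critical for the mean exit time goes back to Spitzer \cite{spi}.

\medskip

We first solve the obstacle problem. The method, conformal mapping by hypergeometric functions, is a classical one for free boundaries in corners; see \cite{hk}.

\begin{pr}\label{p72}
If $\alpha<\pi/2$, then $m$ is bounded. If $\alpha\geq\pi/2$, then $v_L/m_\alpha\to\im z^\beta$ locally uniformly in $D$ as $L\to\infty$, where $m_{\pi/2}:=\frac b{2\pi}\ln L$, and for $\alpha>\pi/2$
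$$
m_\alpha:=\frac{4b\,d^{2-\beta}\varrho^{-\beta}}{\pi(2-\beta)},\qquad d:=\sqrt{\frac{2L}b},\qquad\varrho:=\frac{2\,\Gamma(\frac\alpha\pi)}{\sqrt\pi\,\Gamma(\frac\alpha\pi+\frac12)} .
$$
\end{pr}
\begin{proof}
Write $z=re^{i\theta}$. If $\alpha<\pi/2$, the function $\frac b4r^2\big(\frac{\cos(2\theta-\alpha)}{\cos\alpha}-1\big)$ is non-negative in $D$ and has Laplacian $-b$. By the maximum principle it dominates every $v_L$.

In the other cases we use the scaling $v_L(z)=Lv_1(z/\sqrt L)$, which reduces the claim to the behavior at the vertex for fixed $L$. Near the vertex $\Delta v_1=-b$. If $\alpha=\pi/2$, then $v_1+\frac b\pi\im(z^2\ln z)+\frac b2y^2$ is harmonic there and vanishes on both sides. By reflection it is $O(r^2)$. Hence $v_1=-\frac b\pi\ln r\,\im z^2+O(r^2)$, as required.

Let $\alpha>\pi/2$. Let $P,Q$ be the Legendre functions of degree $\varkappa:=\alpha/\pi-1\in(-\frac12,1)$, considered in the half-plane $\im t<0$. We use the following facts \cite[Chapter 14]{dlmf}. Both functions are real on $(1,\infty)$, where $Q$ decreases from $+\infty$ to $0$. As $t\to\infty$,
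\begin{equation}\label{leg}
Q(t)\sim\frac{\sqrt\pi\,\Gamma(\varkappa+1)}{\Gamma(\varkappa+\frac32)}(2t)^{-\varkappa-1},\qquad P(t)\sim\frac{\Gamma(\varkappa+\frac12)}{\sqrt\pi\,\Gamma(\varkappa+1)}(2t)^\varkappa .
\end{equation}
For $|t|>1$ the function $t^{\varkappa+1}Q(t)$ is a real power series in $t^{-2}$, whence $Q(-\bar t)=e^{i\alpha}\overline{Q(t)}$. Further, $P(t)={}_2F_1(-\varkappa,\varkappa+1;1;\frac{1-t}2)$, and $Q+\frac12P\ln(t-1)$ is holomorphic at $t=1$. On $(-1,1)$ the boundary value of $Q$ is ${\sf Q}+\frac{i\pi}2P$, where ${\sf Q}$ is real and $P{\sf Q}'-P'{\sf Q}=(1-t^2)^{-1}$.

Consider the map
$$
z(t):=\frac{2d}\pi\,Q(t).
$$
It sends $(1,\infty)$ and $(-\infty,-1)$ bijectively onto the two sides of $D$. By the Wronskian identity, $z(t)\neq0$ on $(-1,1)$, and $\arg z(t)$ increases strictly as $t$ goes from $1$ to $-1$. It starts at $0$, and by symmetry it ends at $\alpha$ modulo $2\pi$. All the non-constant terms of the series for $P$ have the same sign, so $\im z(t)=dP(t)$ vanishes at most once on $(-1,1)$. The total increment of the argument is therefore exactly $\alpha$. Thus the image of $(-1,1)$ is an analytic curve $r=R(\theta)$, $0<\theta<\alpha$. By the argument principle, $z(t)$ maps the lower half-plane conformally onto $\Sigma:=\{z\in D:r<R(\theta)\}$. The end of $\Sigma$ corresponding to $t=1$ is asymptotic to the strip $0<y<d$.

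Define a real function $\phi$ in $\Sigma$, up to a constant, by
\begin{equation}\label{grad}
\phi_x-i\phi_y=i\big(dP(t(z))-y\big).
\end{equation}
It is the sum of $y^2/2$ and a harmonic function, so $\Delta\phi=1$. Its gradient vanishes on the curve $r=R(\theta)$, and we choose the constant so that $\phi=0$ there. By uniqueness in the Cauchy problem, $\phi$ is symmetric about the bisector of $D$. On the side $\theta=0$ we have $\phi_x=0$. Letting $t\to1$, we see that the constant value of $\phi$ on this side is $\int_0^d(d-y)\,dy=d^2/2$.

By \eqref{leg}, $|\nabla\phi|=O(r^{\beta-1})$ at the vertex. As $t\to1$ we have $x\phi_x=O(|(t-1)\ln(t-1)|)$. Hence $\phi$ and $r\phi_r-2\phi$ are bounded in $\Sigma$. The latter function is harmonic, and equals $0$ on the curve and $-d^2$ on the sides, so it is negative in $\Sigma$. Thus $\phi/r^2$ decreases strictly along each ray, and $\phi>0$ in $\Sigma$. The maximum principle gives $\phi\leq d^2/2$. By the uniqueness in Proposition \ref{p22}, $v_L=L-b\phi$ in $\Sigma$ and $v_L=L$ in $D\setminus\Sigma$.

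Finally, \eqref{leg} gives $z\sim d\varrho\,(2t)^{-1/\beta}$, and hence $bdP(t(z))\sim\beta m_\alpha z^{\beta-1}$, as $z\to0$. Since $\beta<2$, integration of \eqref{grad} yields $v_L=m_\alpha\im z^\beta+o(r^\beta)$ at the vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t71}]
Part (i) follows from Theorem \ref{t41}. For $\alpha\geq\pi/2$ we have $m\asymp m_\alpha$, and we must prove that $2\pi\cN/m_\alpha\to\capa_\alpha(K)$. If $K\subset D$, this is a consequence of \eqref{main2} and Proposition \ref{p72}. It remains to let $K$ cross the edge.

Exhaust $D\cap{\rm int}\,K$ by an increasing sequence of smoothly bounded compact sets $E_n$. Then $V\geq c_n\one_{E_n}$, and by monotonicity in $V$,
$$
\liminf_{\lambda\downarrow0}2\pi\cN/m_\alpha\geq\lim_n\capa_\alpha(E_n).
$$
The potentials $G\mu_{E_n}$ increase to a superharmonic function $q$ equal to $1$ in $D\cap{\rm int}\,K$. Lemma \ref{l21} applied to $1-q$ shows that $q=1$ on $D\cap K$. Hence $q\geq G\mu_E$ for every compact $E\subset D\cap K$, and $\lim_n\capa_\alpha(E_n)=\capa_\alpha(K)$.

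For the upper bound let $\zeta_1,\dots,\zeta_k$ be the points of $\partial K\cap\partial D$, and fix a small $\rho>0$. The set $(\partial K\cap D)\setminus\bigcup_iB(\zeta_i,\rho)$ is compact in $D$. It has a smoothly bounded compact neighborhood $E\subset D$ with $\capa_\alpha(E)\leq\capa_\alpha(K)+\rho$. Let $f$ be normalized. By Propositions \ref{p62}, \ref{p51} and \ref{p72}, we can achieve $|f|\leq1$ on $E$ by imposing $(\capa_\alpha(E)+o(1))m_\alpha/(2\pi)$ linear conditions. By Proposition \ref{p42}, \eqref{wall} and Lemma \ref{l21}, we have $\ln|f|\leq Cm\rho^\gamma+C_\rho$ in $B(\zeta_i,2\rho)$, with $C$ independent of $\rho$. By the Schwarz lemma, $Cm\rho^\gamma+C_\rho$ further conditions give $|f|\leq1$ in all the disks $B(\zeta_i,\rho)$.

The rest of $\partial K$ is a compact subset of $\C\setminus\overline D$, and near it $|f|\leq C_\rho$ by \eqref{wall}. The maximum principle for $e^{bx^2/2}f$ now gives $|f|\leq C_\rho$ in a bounded neighborhood of $K$ independent of $\lambda$. The map $f\mapsto V^{1/2}u$ is compact on the space of square integrable solutions of $af=0$ in this neighborhood. So a further $C_\rho$ conditions ensure that $\int V|u|^2\leq s_2$. By Theorem \ref{t31},
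$$
\limsup_{\lambda\downarrow0}2\pi\cN/m_\alpha\leq\capa_\alpha(K)+\rho+C\rho^\gamma .
$$
Letting $\rho\downarrow0$, we complete the proof.
\end{proof}

\end{document}
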